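\documentclass[12pt, fleqn]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ac}{\mathcal{A}_c}
\newcommand{\Ad}{\mathcal{A}_d}

\title{Capture and Decay of a Bi-stable Duffing Oscillator\\ at Any Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{0.2cm}
\setlength{\parindent}{0pt}
\maketitle

\begin{abstract}
\noindent We answer two questions of Meer, Myers and Halpern about the unforced bi-stable Duffing oscillator, without assuming that the damping is weak. The largest release energy that gives no inter-well motion is obtained from an explicit series, which converges uniformly in the damping. An explicit integral then locates every higher threshold to within one sixth of a barrier crossing. We also show that the peaks of every motion lie exactly on time translates of two fixed decreasing functions. Neither function is a finite sum of exponentials, and in the underdamped case no single function can replace the pair.
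\end{abstract}

\section{Introduction}
With the drive switched off, a bi-stable Duffing oscillator of unit mass obeys
\[\ddot x+\gamma\dot x-\alpha x+\beta x^3=0,\qquad \alpha,\beta,\gamma>0.\]
We measure length in units of $\sqrt{\alpha/\beta}$, time in units of $1/\sqrt\alpha$ and energy in units of $\alpha^2/\beta$, and write $\gamma$ for $\gamma/\sqrt\alpha$. Then
\begin{equation}\ddot x+\gamma\dot x+U'(x)=0,\qquad U(x)=-\frac{x^2}{2}+\frac{x^4}{4}.\label{duff}\end{equation}
The wells are at $x=\pm1$, and the top of the barrier, $x=0$, is a saddle. With $v=\dot x$, the energy $E=v^2/2+U(x)$ satisfies $\dot E=-\gamma v^2$. Hence every motion tends to a fixed point, and so does every motion that stays bounded in backward time.

The {\em amplitude} $A\ge1$ at any instant is defined by $U(A)=E$. A {\em crossing} is a passage through $x=0$. A {\em peak} is a turning point with $|x|>1$, and its height is $|x|=A$. The {\em action} at amplitude $A$ is
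\[J(A)=\int_{-A}^{A}\sqrt{2\,(U(A)-U(x))_+}\;dx .\]
In terms of $m=A^2/(2A^2-2)$ and the complete elliptic integrals $\mathbf K$ and $\mathbf E$,
\[J(A)=\begin{cases}\frac23\sqrt{A^2-1}\,\left[(A^2-2)\,\mathbf K(m)+2\,\mathbf E(m)\right], & A>\sqrt2,\\[1mm]
\frac{2\sqrt2}{3}A\left[\mathbf E(1/m)-(2-A^2)\,\mathbf K(1/m)\right], & 1<A<\sqrt2.\end{cases}\]

Two kinds of special motion organize the problem. The {\em stable branch} approaches the saddle from the right. We number its peaks $A_1<A_2<\cdots$, going backward in time. The {\em unstable branch} leaves the saddle to the right, and we let $B$ be the supremum of $x$ along it. Energy considerations give $1\le B<\sqrt2<A_1$. An oscillator released from rest at $a$ makes no crossing if $0<a\le A_1$, and exactly $n$ crossings if $A_n<a\le A_{n+1}$ (Section \ref{app2}).

\section{Analysis}
Meer, Myers and Halpern [1] built an inexpensive version of this oscillator and posed two problems. How much initial energy can it have without passing to the other well? What function of time gives its amplitude? For the second they tried
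\begin{equation}A(t)=(A_0-1)\,e^{-\gamma ht/2}+1\label{guess}\end{equation}
with an adjustable $h$. They found a systematic misfit, asked whether one function can serve for both inter-well and intra-well motion, and doubted that combinations of exponentials would succeed.

The answers available so far are approximations for weak damping. Averaging gives the law
\begin{equation}J(\bar A(t))=e^{-\gamma t}\label{avg}\end{equation}
up to a shift of time, and approximate trajectories in terms of elliptic functions are given in [2], [3]. Bourland and Haberman [4] found the basin boundaries and the passage from one regime to the other by formal asymptotics. The best rigorous results we know are those of Neishtadt [5] and of Neishtadt and Okunev [6], which cover general small perturbations. In [5] the averaged energy is shown to be accurate to $O(\gamma)$ before capture and $O(\gamma|\ln\gamma|)$ afterward. In [6] the phase at capture is found to within $O(\gamma^{1/3}|\ln\gamma|^{1/3})$. These estimates require bounded energy and sufficiently small $\gamma$, and their constants are unspecified. The estimate in [5] also excludes a set of initial conditions. Basin boundaries for quadratic drag are treated in [7].

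The results below hold for every $\gamma>0$ and for arbitrarily large energy. For the first one, put
\[\lambda=\frac{\gamma+\sqrt{\gamma^2+4}}{2},\qquad N=3+\lambda^{-2},\qquad u_0=N,\qquad u_1=-\frac{3N}{N+2},\]
\begin{equation}u_k=-\frac{k+2}{2k+N}\left(u_{k-1}+\frac12\sum_{i=1}^{k-1}u_i\,u_{k-i}\right)\quad(k\ge2),\qquad S(V)=\sum_{k\ge0}u_kV^k.\label{rec}\end{equation}

\begin{theorem}\label{T1}
For every $\gamma>0$ we have $|u_k|\le\frac35\left(\frac67\right)^k$ for $k\ge2$, and
\[A_1^2=\lambda^2S(1),\qquad \left|S(1)-(u_0+\dots+u_5)\right|<u_5<0.009 .\]
The six terms give $A_1$ to better than $0.4\%$. More generally, a motion with $x_0>0$ and $v_0\le0$ makes no crossing if and only if $V_0=1+v_0/(\lambda x_0)$ is positive and $x_0^2\le\lambda^2V_0\,S(V_0)$.
\end{theorem}

The largest release energy without inter-well motion is therefore
\[U(A_1)=\tfrac14\lambda^2S(1)\left(\lambda^2S(1)-2\right),\]
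measured from the top of the barrier. For small $\gamma$ this reduces to the familiar estimate $2\gamma/3$. At $\gamma=1$ it is about $2.3$, more than three times that estimate. For large $\gamma$, the ratio $A_1/\gamma$ tends to a constant close to $1.17$.

The variables behind (\ref{rec}) are borrowed from astrophysics. The Emden--Fowler substitution turns (\ref{duff}) into a Lane--Emden equation in dimension $N$, and $V$ and $S$ are Milne's homology variables [8]. Series for Lane--Emden functions have a long history [8], [9]. What we add is convergence up to $V=1$, with an error bound, for all $3<N<4$. The weak damping limit $N\to4$ is studied from that point of view in [10].

The higher thresholds follow from the integral that counts swings in the averaged theory, provided it is started at the exact $A_1$:
\[\nu(a)=\frac1\gamma\int_{A_1}^{a}\frac{U'(A)}{J(A)}\,dA .\]

\begin{theorem}\label{T2}
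For every $\gamma>0$ and every $n\ge1$,
\[\left|\nu(A_n)-(n-1)\right|<\tfrac16 .\]
Hence an oscillator released from rest at $a>A_1$ makes exactly $\lceil\nu(a)\rceil$ crossings whenever $\nu(a)$ is at least $\frac16$ away from every integer. In the remaining cases this count is off by at most one.
\end{theorem}

The error does not accumulate, however many swings there are. Since the parity of the count decides the final well, the theorem predicts that too.

We now turn to the amplitude. Let $c=\frac23\mathbf K(\frac12)=1.236\ldots$, and for $\gamma<2\sqrt2$ let $\omega=\sqrt{2-\gamma^2/4}$. The subscripts $c$ and $d$ recall the {\rm cn} and {\rm dn} solutions of the undamped equation.

\begin{theorem}\label{T3}
Let $\gamma>0$, and let $a_k$ and $t_k$ denote the heights and times of the peaks of a motion.
\begin{enumerate}
\item[(a)] There is a decreasing bijection $\Ac:\mathbb R\to(B,\infty)$, depending only on $\gamma$, such that for every motion there is a constant $t_c$ with
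\[a_k=\Ac(t_k+t_c)\quad\text{for all peaks } a_k>B.\]
It is unique up to a shift of time, and $\Ac(t)=c^{-1/3}e^{-\gamma t/3}+O(e^{\gamma t/3})$ as $t\to-\infty$. If $\gamma\ge2\sqrt2$, then $B=1$ and this accounts for all peaks.
\item[(b)] If $\gamma<2\sqrt2$, there is a decreasing bijection $\Ad:[t_B,\infty)\to(1,B]$, depending only on $\gamma$, such that for every motion there is a constant $t_d$ with
\[a_k=\Ad(t_k+t_d)\quad\text{for all peaks } a_k\le B.\]
For large $t$ it is a convergent power series in $e^{-\gamma t/2}$, beginning $1+\sqrt{\omega/2\pi}\,e^{-\gamma t/2}$. Up to a shift of time, it is the only such bijection for which $e^{\gamma t/2}(\Ad-1)$ has a positive limit.
\item[(c)] Let $\mathcal A$ be either function and let $\bar A$ be given by (\ref{avg}). Then
\[|\mathcal A(t)-\bar A(t)|<\sqrt2\,\gamma\]
whenever $\mathcal A(t)$ and $\bar A(t)$ are both above $B$ or both below $B$.
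\item[(d)] Neither $\Ac$ nor $\Ad$ is a finite linear combination of real exponentials $e^{bt}$ (with $b=0$ allowed).
\item[(e)] If $\gamma<2\sqrt2$ and $\varepsilon<(B-1)/2$, there is no nonincreasing function such that each motion has all its peaks within $\varepsilon$ of some time translate of that function.
\end{enumerate}
\end{theorem}

This explains the misfit found in [1]. The form (\ref{guess}) needs $h=2/3$ at large amplitude and $h=1$ near the bottom of the well. Between the two there is a delay that depends on the individual motion, given in equation (\ref{delay}) below.

We construct the amplitude functions in the next section. The remaining derivations are in the Appendix.

\section{Construction}
The construction uses the map that takes a peak to the one before it.

\begin{lemma}\label{L1}
A peak of height $a\ne B$ has a preceding peak of height $P(a)$, which occurs a time $\tau(a)$ earlier. Both functions are analytic, and $\tau(a)\to\infty$ as $a\to B$. Moreover:
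\begin{enumerate}
\item[(a)] If $a>B$, then $P(a)>A_1$ and there is one crossing between the two peaks. If $a<B$, then $P(a)<A_1$ and there is none. We have $B>1$ exactly when $\gamma<2\sqrt2$, and then $P$ maps $(1,B)$ onto $(1,A_1)$.
\item[(b)] $U'(P(a))\,P'(a)=e^{\gamma\tau(a)}\,U'(a)$. In particular $P'>0$.
\item[(c)] $0<P(a)-a\le\sqrt2\,\gamma$, and $\gamma J(a)<U(P(a))-U(a)<\gamma J(P(a))$.
\item[(d)] $\tau$ is strictly decreasing on $(B,\infty)$.
\item[(e)] As $a\to\infty$, we have $\tau(a)\to0$, $P(a)=a+c\gamma+O(a^{-2})$ and $P'(a)=1+O(a^{-3})$.
\end{enumerate}
\end{lemma}

In each regime we look for an increasing function $R$ with
\begin{equation}R(a)=e^{-\gamma\tau(a)}R(P(a)).\label{fe}\end{equation}
Then $R(a_k)\,e^{\gamma t_k}$ is the same at successive peaks, so the function defined by
\begin{equation}R(\mathcal A(t))=\gamma\,e^{-\gamma t}\label{defA}\end{equation}
passes through all of them after one shift of time.

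\textbf{Inter-well motion.} With $P^j$ denoting the $j$th iterate, define for $a>B$
\begin{equation}R_c(a)=c\gamma\,U'(a)\prod_{j=0}^{\infty}\frac1{P'(P^j(a))}
=\lim_{n\to\infty}c\gamma\,U'(P^n(a))\,\exp\Big(-\gamma\sum_{j<n}\tau(P^j(a))\Big).\label{Rc}\end{equation}
This is the standard product associated with Abel's functional equation [11]. The two forms agree by Lemma \ref{L1}(b).

By Lemma \ref{L1}(c) and (e), $P^j(a)$ grows linearly in $j$. So the product converges locally uniformly to a positive continuous function, and
\[R_c(a)=c\gamma\,a^3\left(1+O(a^{-2})\right)\qquad(a\to\infty).\]
The second form shows that (\ref{fe}) holds. With Lemma \ref{L1}(d), it also shows that $R_c$ is nondecreasing. Equation (\ref{fe}) then shows that $R_c$ is strictly increasing and that $R_c\to0$ as $a\to B$. Thus (\ref{defA}) defines $\Ac$ on the whole real line, with the asymptotic form stated in Theorem \ref{T3}(a).

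For uniqueness, let $T$ and $\tilde T$ be the inverses of two such amplitude functions. Each decreases by $\tau(a)$ from $a$ to $P(a)$, so $D=\tilde T-T$ satisfies $D\circ P=D$. For $a\le a'\le P(a)$, monotonicity gives
\[|D(a)-D(a')|=|D(P^n(a))-D(P^n(a'))|\le\tau(P^n(a))\to0 .\]
Hence $D$ is constant. This proves Theorem \ref{T3}(a).

\textbf{Intra-well motion.} Let $\gamma<2\sqrt2$. For $x\neq0$, put $p=\dot x/x$ and $q=\dot p$. Equation (\ref{duff}) gives
\begin{equation}q=1-x^2-\gamma p-p^2,\label{ric}\end{equation}
\begin{equation}\dot q=-(2p+\gamma)q-2px^2=-\gamma q-f(p),\qquad f(p)=2p\,(1-\gamma p-p^2).\label{peq}\end{equation}
On $x>0$ the pair $(p,q)$ is an analytic system of coordinates. The bottom of the well is the origin, and a peak of height $a$ is the point $(0,1-a^2)$.

The eigenvalues at the origin are $-\gamma/2\pm i\omega$. They are nonresonant and lie in an open half plane, so by Poincar\'e's theorem [12] the flow is analytically conjugate to its linear part. That is, there is a complex valued, real analytic function $Z=q+(\gamma/2+i\omega)p+\cdots$ with $\dot Z=(-\gamma/2+i\omega)Z$. The flow extends it to the whole basin of the origin. Then $\rho=|Z|^2$ is positive away from the origin, and
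\[\dot\rho=-\gamma\rho,\qquad \rho=q^2+\gamma pq+2p^2+\text{higher order terms}.\]
The level curves of $\rho$ are the isostables of [13]. Define
\[R_d(a)=\frac{\pi\gamma}{2\omega}\,\rho(0,1-a^2),\qquad 1<a<A_1.\]
This function is analytic and satisfies (\ref{fe}) for $a<B$. By (\ref{fe}), it tends to infinity as $a\to A_1$. Linearization does not tell us that it is increasing at finite amplitude, and that is the main difficulty.

\begin{lemma}\label{L2}
If $0<\gamma<2\sqrt2$, then $R_d'>0$ on $(1,B]$.
\end{lemma}

Equation (\ref{defA}) now defines $\Ad$. Near $a=1$, the function $|Z(0,1-a^2)|=2(a-1)+\cdots$ is analytic in $a$, and inverting it gives the power series. For uniqueness, the function $D$ above again satisfies $D\circ P=D$, and it now has a limit as $a\to1$. The successive peaks of a motion tend to $1$, so $D$ is constant. This proves Theorem \ref{T3}(b).

\textbf{Comparison with averaging.} By (\ref{fe}) and Lemma \ref{L1}(b), the integral of $U'/R$ from $a$ to $P(a)$ has zero derivative in $a$. For $R_c$ we evaluate it as $a\to\infty$. For $R_d$ we let $a\to1$, where $R_d\sim(2\pi\gamma/\omega)(U+\frac14)$ and $\tau\to2\pi/\omega$. In both cases
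\begin{equation}\int_a^{P(a)}\frac{U'(A)}{R(A)}\,dA=1.\label{abel}\end{equation}
If $R$ increases on $[a,P(a)]$, it follows that $R(a)<U(P(a))-U(a)<R(P(a))$. Lemma \ref{L1}(c) then gives
\begin{equation}R(a)<\gamma J(P(a)),\qquad \gamma J(a)<R(P(a)).\label{lace}\end{equation}
Take $a=\mathcal A(t)$ and $\bar a=\bar A(t)$, so that $R(a)=\gamma J(\bar a)$. Applying (\ref{lace}) at $a$ and at $\bar a$ gives $\bar a<P(a)$ and $a<P(\bar a)$. (In the intra-well case, if $P(a)$ or $P(\bar a)$ exceeds $B$, the corresponding inequality is trivial.) So the two amplitudes are less than one step of $P$ apart, and Lemma \ref{L1}(c) gives Theorem \ref{T3}(c).

Equation (\ref{abel}) also ties the two problems of [1] together. The exact number of crossings after release from $a>A_1$ is $\lceil\int_{A_1}^aU'/R_c\,dA\rceil$.

\textbf{Exponentials.} Suppose $\Ac$ were a finite combination of real exponentials. The difference $\Ac(t)-c^{-1/3}e^{-\gamma t/3}$ tends to zero as $t\to-\infty$, so the combination has no constant term. But it must tend to $B\neq0$ as $t\to\infty$, which is impossible.

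Suppose $\Ad$ were such a combination. Comparison with its power series shows that it would be a nonconstant polynomial in $e^{-\gamma t/2}$. Then $a=\Pi(\sqrt{R_d(a)})$ on $(1,B)$ for a nonconstant polynomial $\Pi$. By analyticity this would hold on $(1,A_1)$, which is impossible because $R_d$ is unbounded there. This proves Theorem \ref{T3}(d).

\textbf{Joining the two regimes.} Let $\gamma<2\sqrt2$. A motion that crosses the barrier and ends in a well has exactly one peak $a_*$ in $(B,A_1)$, namely the first after its last crossing. Both $R_c$ and $R_d$ are defined at $a_*$, so
\begin{equation}t_c-t_d=\frac1\gamma\ln\frac{R_d(a_*)}{R_c(a_*)}.\label{delay}\end{equation}
This delay tends to $+\infty$ at both ends of $(B,A_1)$, where the oscillator lingers near the saddle. It is the finite damping counterpart of the phase dependent jump in the action discussed in [4], [5].

Finally, suppose a function as in Theorem \ref{T3}(e) existed. Peaks can be arbitrarily high or arbitrarily close to $1$, so it would take arbitrarily large values and also values below $B-\varepsilon$. The times at which it lies in $[B-\varepsilon,\;B+1+\sqrt2\gamma+\varepsilon]$ would then form a bounded interval. This interval would contain two times $\tau(a)$ apart for every $a\in(B,B+1)$. That is impossible, since $\tau$ is unbounded there. Theorem \ref{T3} is proved.

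\section{Future Work}
Three matters remain open.
\begin{itemize}
\item We do not know the best constant in Theorem \ref{T2}. In the limit $\gamma\to0$ at bounded energy, the asymptotic formula of [6] is sharper than our uniform bound.
\item The functions $\Ac$ and $\Ad$ are defined by a convergent product and a convergent series. The only closed form we have for them is the approximation in Theorem \ref{T3}(c).
\item This work is theoretical and does not change the apparatus of [1]. That apparatus could test it: if (\ref{duff}) describes the pendulum, the peak records from different releases must fall on the same two curves after shifts of time.
\end{itemize}

\section{Appendix}

\subsection{Proof of Theorem \ref{T1}}
Put $V=1+p/\lambda$ and $S=x^2/(\lambda^2V)$. Since $\gamma=\lambda-1/\lambda$, equation (\ref{ric}) gives
\[\dot V=-\lambda V(S+V+2-N),\qquad \dot S=-\lambda S\,(N-3V-S).\]
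We look for an invariant curve $S=N+u_1V+w(V)$ with $w=O(V^2)$. Let
\[h=-1-u_1=\frac{2(N-1)}{N+2},\qquad\text{and note that}\qquad u_2=\frac{6N(4-N)}{(N+2)^2(N+4)}.\]
The curve is invariant when
\begin{equation}\mathcal Lw:=V(2-hV+w)\,w'+(N-3hV+w)\,w-(N+4)u_2V^2=0.\label{Lw}\end{equation}
For $w=\sum_{k\ge2}w_kV^k$ with $w_2=u_2$, the coefficient of $V^2$ in $\mathcal Lw$ vanishes. The coefficient of $V^k$ for $k\ge3$ is
\begin{equation}(2k+N)\,w_k-(k+2)\Big(h\,w_{k-1}-\frac12\sum_{i=2}^{k-2}w_iw_{k-i}\Big).\label{coef}\end{equation}
Setting this to zero gives the recursion (\ref{rec}). For $3<N<4$ and $k\ge3$,
\[\frac45<h<1,\qquad 0<u_2<\frac{18}{175},\qquad \frac12\le\frac{k+2}{2k+N}\le\frac59,\qquad \frac{(k+2)h}{2k+N}\le\frac{5h}{6+N}\le\frac12 .\]
The last inequality is equivalent to $(N-4)(N-8)\ge0$.

Let $M_n=\sum_{k=2}^n|u_k|(7/6)^k$. These bounds give $M_2\le0.14$ and
\[M_n\le0.14+\tfrac7{12}M_{n-1}+\tfrac5{18}M_{n-1}^2 .\]
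By induction $M_n\le0.6$. This proves the bound on $|u_k|$, so the series solves (\ref{Lw}) for $|V|<7/6$.

The same bounds give, in turn,
\[\tfrac25u_2\le u_3\le\tfrac12u_2,\qquad \tfrac13u_3\le u_4\le\tfrac12u_3-\tfrac14u_2^2,\]
\[0<u_5\le\tfrac12u_4-\tfrac12u_2u_3\le\tfrac18u_2-\tfrac38u_2^2<0.009 .\]
We compare $w$ with the two functions
\[w_-=u_2V^2+u_3V^3+u_4V^4,\qquad w_+=w_-+\frac{u_5V^5}{1-V/2}.\]
For $0<V\le1$, equation (\ref{coef}) gives
\[V^{-5}\mathcal Lw_-\le-7hu_4+7u_2u_3+8u_2u_4+4u_3^2+9u_3u_4+5u_4^2\le\left(-\tfrac{28}{15}+16u_2\right)u_3<0 .\]
For $w_+$, the expression (\ref{coef}) vanishes for $k\le5$. It is positive for $k\ge6$, because the coefficients of $w_+$ are positive and $(k+2)h\le(2k+N)/2$. So $\mathcal Lw_+>0$.

Comparing the first differing coefficients shows that $w_-<w<w_+$ for small $V>0$. At a first point of contact in $(0,1]$ we would have $V(2-hV+w)>0$. Equation (\ref{Lw}) would then give $(w-w_-)'>0$ or $(w_+-w)'>0$ there, which is impossible. Hence $w_-<w<w_+$ on $(0,1]$, and $V=1$ gives the error bound. Both $S(1)$ and the six term sum exceed $u_0+u_1>6/5$, so the relative error in $A_1$ is less than $0.009/2.4<0.4\%$.

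On this curve $S>0$ and $\dot V=-\lambda V(2-hV+w)<0$. Thus it is an orbit along which $V$, $x$ and $v$ tend to zero, that is, the stable branch. Its last turning point is at $V=1$, so $A_1^2=\lambda^2S(1)$.

The set described in the theorem is the region between this arc and the $x$ axis. A motion strictly above the arc cannot reach $x=0$ while it stays in the region. It can leave the region only through the axis at $0<x<1$, where $E<0$. So it never crosses. A motion in the quadrant $x>0$, $v\le0$ but outside the region is shielded by the arc from the segment $0\le x\le1$ of the axis, and it cannot tend to the saddle. It therefore reaches $x=0$ with $v<0$. \qed

We record one more estimate for later use:
\begin{equation}U(A_1)\ge\frac{\gamma A_1^3}{3\sqrt2}.\label{low}\end{equation}
Along the arc we have $p\le0$, $\dot p<0$ and $p\to-\lambda$. Put $\Psi=p^2+x^2/2$ and $Y=\Psi-1+\gamma p$. Then $\dot\Psi=-2pY$, $\dot Y=-2pY+\gamma\dot p$, and $Y\to0$. If $Y$ were ever negative, it would decrease from then on. So $Y\ge0$, and $\Psi\ge A_1^2/2$. This means $|v|\ge x\sqrt{(A_1^2-x^2)/2}$. Inserting this in $U(A_1)=\gamma\int_0^{A_1}|v|\,dx$ gives (\ref{low}).

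\subsection{Proof of Lemma \ref{L1}}\label{app2}
Along any motion,
\begin{equation}U'(A)\,|dA|=\gamma\,|v|\,|dx|,\qquad\text{and hence}\qquad A\,|dA|\le\frac{\gamma\,|dx|}{\sqrt2},\label{dA}\end{equation}
because $v^2\le(A^2-1)^2/2$ and $U'(A)=A(A^2-1)$.

(a) Follow the motion backward from $(a,0)$. If $a>B$, it stays above the initial arc of the unstable branch and reaches $x=0$ with $E>0$. As long as $x$ is monotone, the distance traveled is at most $a+A$, so (\ref{dA}) keeps $A$ bounded. A backward motion with $E>0$ cannot tend to a fixed point, so it must turn. This turning point is the preceding peak, and $P(a)>A_1$ by Theorem \ref{T1}.

If $a<B$, the backward motion stays below the unstable branch and turns at some $x\in(0,1)$. It then stays above the stable branch and turns again in $(1,A_1)$. All these turning points are transverse, so $P$ and $\tau$ are analytic. The backward motion from $(B,0)$ has no isolated turning point at any earlier time, so $\tau\to\infty$ as $a\to B$.

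If $\gamma<2\sqrt2$, the well is a focus. Then $B>1$, and a release from any point of $(1,A_1)$ is followed by a peak in $(1,B)$. Now let $\gamma\ge2\sqrt2$. On the unstable branch, $z=q/p$ starts from $0$ and obeys $\dot z=-(z^2+\gamma z+f(p)/p)$. While $p>0$ we have $f(p)/p<2\le\gamma^2/4$, so $z$ cannot fall to $-\gamma/2$. Hence $p$ never vanishes, and $B=1$.

(b) Consider a family of motions released from rest, and let $\xi$ be the derivative of $x$ with respect to the release point. The Wronskian $\xi\ddot x-\dot\xi\dot x$ decays as $e^{-\gamma t}$, and it equals $-\xi\,U'(x)$ at a turning point. So for any two turning points a time $t$ apart,
\begin{equation}dU(x_{\rm later})=e^{-\gamma t}\,dU(x_{\rm earlier}).\label{flux}\end{equation}
This includes (b).

We can now justify the count of crossings given in the Introduction. We have $A_{n+1}=P(A_n)$, and $P$ maps $(A_1,\infty)$ increasingly onto $(A_2,\infty)$. A release from $(A_1,A_2]$ crosses once, and a second crossing would require a further peak above $A_1$, which is excluded. Induction on $n$ does the rest.

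(c) The distance traveled between the two peaks is at most $a+P(a)$. So (\ref{dA}) gives $P(a)^2-a^2\le\sqrt2\gamma\,(P(a)+a)$. The energy lost is $\gamma\int|v|\,|dx|$. Between the peaks $U(a)<E<U(P(a))$, so the path lies between these two level curves. Comparing areas gives the bounds in terms of $J$.

(d) Between the two peaks, $p$ goes from $0$ to $-\infty$ and then from $+\infty$ to $0$. By (\ref{peq}), $\ddot p=-2px^2$ wherever $\dot p=0$. A critical point on the first part would be a strict local minimum, and would have to be followed by a local maximum with $p<0$. That is impossible. In the same way there is no critical point on the second part. So $\dot p<0$ throughout, and by (\ref{ric})
\[\tau(a)=\int_{-\infty}^{\infty}\frac{dp}{p^2+\gamma p-1+x^2}.\]
Each arc thus meets each ray from the origin in its half plane once. Arcs with different $a$ do not intersect, so at fixed $p$ the value of $x^2$ increases with $a$. Hence $\tau$ decreases. Comparisons of this kind are classical for undamped oscillators [14].

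(e) Rescale $x$ by $a$ and time by $1/a$. The equation becomes $\ddot X+g_1\dot X-g_2X+X^3=0$, with $g_1=\gamma/a$ and $g_2=1/a^2$. It follows that $\tau=O(1/a)$. It also follows that $P(a)/a$ is analytic in $(g_1,g_2)$ near the origin and equals $1$ when $g_1=0$. Therefore
\[P(a)=a+c_1\gamma+c_2\gamma^2/a+O(a^{-2}),\]
where the remainder is a convergent power series in $1/a$. Time reversal shows that the inverse of $P$ is given by the same series with $-\gamma$ in place of $\gamma$. Composing the two series gives $c_2=0$. Finally, $J(a)\sim ca^3$ together with (c) gives $c_1=c$. \qed

\subsection{Proof of Theorem \ref{T2}}
Follow the stable branch backward from $A_1$ to $A_n$, so that $A$ increases. There are $n-1$ swings, and by symmetry we may take $x$ to increase along each one. Put
\[s=\frac xA,\qquad y=\frac{\sqrt2}{A},\qquad \eta=1-y^2,\qquad g=\sqrt{(1-s^2)(s^2+\eta)},\qquad G(\eta)=\int_0^1g\,ds,\]
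and let $\phi(s,\eta)=g/G$. The values at $A_1$ are written $y_1$ and $\eta_1$, and $0<\eta_1<1$. The function $G$ is concave, with $G(0)=\frac13$ and $G(1)=c/\sqrt2=0.8740\ldots$

Since $|v|=A^2g/\sqrt2$ and $J=\sqrt2A^3G$, equation (\ref{dA}) gives the exact relation
\[2\,d\nu=\phi\,\frac{dx}{A}=\phi\,ds+\phi\,s\,\frac{dA}{A}.\]
The function $\sigma(s,\eta)=\int_0^s\phi\,ds$ increases by $2$ in each swing. Therefore
\begin{equation}2\left[\nu(A_n)-(n-1)\right]=I_1+I_2,\qquad I_1=-\int\sigma_\eta\,d\eta,\qquad I_2=\int\phi\,s\,\frac{dA}{A}.\label{I12}\end{equation}

\textbf{The first integral.} Since $\int_0^1\phi_\eta\,ds=0$, we have $|\sigma_\eta|\le\int_0^1(\phi_\eta)_+\,ds$. Differentiation gives
\[\frac{2\phi_\eta}{\phi}=\frac1{s^2+\eta}-\frac1{\langle s^2\rangle+\eta},\]
where $\langle s^2\rangle$ is the mean over $[0,1]$ with weight $\sqrt{(1-s^2)/(s^2+\eta)}$. Raising $\eta$ multiplies this weight by an increasing function of $s$. So $\langle s^2\rangle$ increases with $\eta$, and it stays below its limiting value $\frac14$.

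It follows that $\phi_\eta\le0$ for $s\ge\frac12$. For $s<\frac12$, the derivative $\phi_\eta$ changes sign at most once as $\eta$ grows, from negative to positive. Hence
\[|I_1|\le\int_0^{1/2}\Big[\phi(s,1)-\min_{\eta_1\le\eta\le1}\phi(s,\eta)\Big]ds .\]
The Cauchy--Schwarz inequality with weight $\sqrt{1-s^2}$ gives $G\le\frac\pi4\sqrt{\eta+\frac14}$. Put $\theta=\eta_1/(\eta_1+\frac14)$. For $s\le\frac12$ and $\eta\ge\eta_1$,
\[\phi\ge\frac4\pi\sqrt{1-s^2}\,\sqrt{(1-\theta)\,4s^2+\theta}\ge\frac4\pi\sqrt{1-s^2}\,\left[(1-\theta)\,2s+\theta\right].\]
Also $\phi(s,1)\le1/G(1)$. Integrating,
\begin{equation}|I_1|\le\frac1{2G(1)}-(1-\theta)\,\frac{8-3\sqrt3}{3\pi}-\theta\left(\frac13+\frac{\sqrt3}{2\pi}\right)\le0.275-0.311\,\theta.\label{I1}\end{equation}

\textbf{The second integral.} Using (\ref{dA}) once more, the integrand is $\gamma\kappa\,xv^2dx$ with $\kappa=\sqrt2/(A^4U'(A)\,G)$. Put $z=1-s^2$, and recall that $m=1/(1+\eta)$ lies in $(\frac12,1)$. Define
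\[M(x,A)=\int_x^A2\,x'\left[U(A)-U(x')\right]dx'=A^3U'(A)\,\psi,\qquad \psi=\frac{z^2}{4}\left(1-\frac{2mz}{3}\right).\]
Then $0\le\psi\le\frac16$, $M$ vanishes at every peak, and
\[xv^2dx=-dM+U'(A)\,A^2z\,dA .\]
Let $\Lambda=d\ln G/d\ln A$. Then $d\ln\kappa/d\ln A=-(5+4m+\Lambda)$, and integration by parts gives
\[I_2=\gamma\int\frac yG\,\left(b-\Lambda\psi\right)\frac{dA}{A},\qquad b=z-(5+4m)\,\psi .\]

We claim that $-\frac16\le b\le m/3$ for $0\le z\le1$. Writing $m=\frac12+\epsilon$,
\[b=b_0(z)+\epsilon z^2\left(\tfrac32z-1\right)+\tfrac23\epsilon^2z^3,\qquad b_0=z-\tfrac74z^2+\tfrac7{12}z^3.\]
The cubic $b_0$ rises from $0$ to a maximum $0.160\ldots$ at $z=1-\sqrt{3/7}$, and then falls to $-\frac16$ at $z=1$. For $z\ge\frac23$ the other two terms are nonnegative. For $z\le\frac23$ we have $b_0\ge0$, and the middle term is at least $-\frac1{18}$. This proves the lower bound. Since $b$ is convex in $m$, the upper bound need only be checked at $m=\frac12$, where $b<\frac16$, and at $m=1$, where $b=z-\frac94z^2+\frac32z^3\le\frac14$.

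From $G'/G\ge1/(2+2\eta)$ we get $\Lambda=2(1-\eta)G'/G\ge2m-1$. Together with the claim, this gives $|b-\Lambda\psi|\le(1+\Lambda)/6$. The resulting bound is an exact differential, since $(y/G)(1+\Lambda)\,dA/A=-d(y/G)$. So
\begin{equation}|I_2|\le\frac{\gamma\,y_1}{6\,G(\eta_1)}\le\frac{\eta_1}{4\,G(\eta_1)}\le\frac{\eta_1}{\frac43+2.16\,\eta_1}.\label{I2}\end{equation}
The second step is (\ref{low}), which says that $\gamma y_1\le\frac32\eta_1$. The third uses the concavity of $G$.

The last expression in (\ref{I2}) equals $\theta\,(\eta_1+\frac14)/(\frac43+2.16\,\eta_1)$, which is at most $0.358\,\theta$. Since $\theta\le0.8$, we obtain $|I_1|+|I_2|\le0.275+0.047\,\theta<\frac13$. The theorem follows from (\ref{I12}). \qed

\subsection{Proof of Lemma \ref{L2}}
Put $\delta=\gamma/(2\omega)$ and $\mu=e^{-\pi\delta}$, so that $\omega^2(1+\delta^2)=2$. Start a motion from a peak in $(1,B]$. Let $r_j=a_j^2-1$ for its successive peaks, $j\ge0$. We must show that $\rho(0,-r)$ has positive derivative at $r=r_0$.

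\textbf{The peaks decay geometrically.} On an outward swing, $p>0$ and $f(p)/p<2$. By Sturm comparison in (\ref{peq}), the swing lasts at least $\pi/\omega$. At a turning point, $q^2=4U+1$. Integrating (\ref{flux}) from the bottom of the well shows that an outward swing multiplies $|q|$ by at most $\mu$. An inward swing does not increase $|q|$, since it loses energy. Every peak below $B$ is preceded by a turning point in $(0,1)$, where $|q|<1$. So $B^2-1\le\mu$, and
\begin{equation}r_j\le\mu^{j+1}.\label{geo}\end{equation}

\textbf{An upper bound for $\rho$.} Define
\[W(p)=\omega^2p^2-\tfrac43\gamma p^3-p^4,\qquad H=\left(q+\tfrac12\gamma p\right)^2+W(p),\]
\[\Delta=q^2+\gamma pq+pf(p)=H-\tfrac23\gamma p^3-p^4 .\]
Equation (\ref{peq}) gives $\dot H=-\gamma\Delta$. On $p>0$, the function $W$ increases up to its maximum at the point $p_*$ where $2\gamma p_*+2p_*^2=\omega^2$.

Let $X=\mu(1+\delta^2)$. Since $1+\delta^2\le e^\delta$, we have $X\le e^{-2\delta}$, and so $1/X-X>4\delta$. Therefore
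\[W(p_*)\ge W\big(\mu\sqrt{1+\delta^2}\big)=\mu^2\left(2-\tfrac{8\sqrt2}{3}\,\delta X-X^2\right)>\mu^2 .\]
By (\ref{geo}), the motion starts in the region where $|p|<p_*$ and $H<W(p_*)$. In that region, define $\bar p\in(0,p_*)$ by $W(\bar p)=H$. Since $H\ge W(|p|)$, we have $|p|\le\bar p$, and
\[\Delta\ge W(\bar p)-\tfrac23\gamma\bar p^{\,3}-\bar p^{\,4}=\tfrac12\,\bar p\,W'(\bar p)>0 .\]
It follows that $d\bar p/dt\le-\gamma\bar p/2$, and the motion stays in the region. Near the origin $\rho\sim H\sim\omega^2\bar p^{\,2}$. As $\rho\,e^{\gamma t}$ is constant and $\bar p^{\,2}e^{\gamma t}$ is nonincreasing, we have at all times
\begin{equation}\rho\le\omega^2\bar p^{\,2}\le3W(\bar p)=3H.\label{three}\end{equation}
The second inequality uses $\bar p<p_*$.

\textbf{A formula for the derivative.} Let $L=\ln\rho$ and $\chi=pL_p+qL_q$. The equation $\dot\rho=-\gamma\rho$ reads
\[qL_p-(\gamma q+f)L_q=-\gamma .\]
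Eliminating $L_p$ gives $\Delta L_q=q\chi+\gamma p$. Applying $p\,\partial_p+q\,\partial_q$ to the same equation gives $\dot\chi=(pf'-f)L_q$. Also $\dot\Delta=-\gamma\Delta+q\,(pf'-f)$, and $pf'-f=-2p^2(\gamma+2p)$. Combining these,
\[\frac{d}{dt}\left(\frac{\chi\rho}{\Delta}\right)=-\frac{2\gamma\,p^3(\gamma+2p)\,\rho}{\Delta^2}.\]
As $t\to\infty$, $\chi\to2$ and $\rho/\Delta\to1$. Evaluating $\chi\rho/\Delta$ at the initial peak gives
\begin{equation}\frac1{2r}\,\frac{d}{dr}\,\rho(0,-r)\Big|_{r=r_0}=1+\gamma\int_0^\infty\frac{p^3(\gamma+2p)\,\rho}{\Delta^2}\,dt.\label{key}\end{equation}

\textbf{The negative part of the integral.} The integrand is negative only when $-\gamma/2<p<0$, which happens during inward swings. Consider such times in the swing that starts at the $j$th peak. We have three estimates there.
\begin{itemize}
\item $\Delta\ge H$, so $\rho/\Delta\le3$ by (\ref{three}).
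\item $f(p)/p\ge2$. The quantity $q^2+2\int_0^pf$ is nonincreasing in time, so $|p|\le r_j/\sqrt2$.
\item The ratio $z=q/p$ satisfies $\dot z=-\Delta/p^2<0$ throughout the swing. At the times in question $\Delta/p^2\ge(z+\gamma/2)^2+\omega^2$, so
\[\int\frac{p^2}{\Delta}\,dt\le\int_{-\infty}^\infty\frac{dz}{(z^2+\omega^2)^2}=\frac{\pi}{2\omega^3}.\]
\end{itemize}
With $\gamma+2p\le\gamma$ and (\ref{geo}), the negative contribution to (\ref{key}) is at most
\[\frac{3\pi\gamma^2}{2\sqrt2\,\omega^3}\sum_{j\ge0}\mu^{j+1}=\frac{3\pi\,\delta^2\sqrt{1+\delta^2}}{e^{\pi\delta}-1}.\]
The first four terms of the series for $e^{\pi\delta}-1$ give
\[\frac{e^{\pi\delta}-1}{\pi^2\delta^2}\ge\frac1{\pi\delta}+\frac12+\frac{\pi\delta}{6}+\frac{\pi^2\delta^2}{24}\ge1.3+0.4\,\delta^2>\sqrt{1+\delta^2}.\]
So the negative contribution is less than $3/\pi<1$, and the right side of (\ref{key}) is positive. \qed

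\section{Citations}
\begin{enumerate}
\item D. Meer, E. Myers, R. Halpern, {\em A Low Cost Duffing Oscillator}, arXiv:2112.14154 (2021).
\item K. Johannessen, {\em The Duffing oscillator with damping}, European Journal of Physics 36 (2015) 065020.
\item C. Zhang, R.L. Harne, B. Li, K.W. Wang, {\em Reconstructing the transient, dissipative dynamics of a bistable Duffing oscillator with an enhanced averaging method and Jacobian elliptic functions}, International Journal of Non-Linear Mechanics 79 (2016) 26--37.
\item F.J. Bourland, R. Haberman, {\em Separatrix crossing: time-invariant potentials with dissipation}, SIAM Journal on Applied Mathematics 50 (1990) 1716--1744.
\item A. Neishtadt, {\em Averaging method for systems with separatrix crossing}, Nonlinearity 30 (2017); arXiv:1705.04347.
\item A. Neishtadt, A. Okunev, {\em On the phase change for perturbations of Hamiltonian systems with separatrix crossing}, arXiv:2003.05828.
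\item A. Genda, A. Fidlin, O.V. Gendelman, {\em Basins of attraction and dynamic integrity in 1-DOF autonomous systems with quadratic drag}, Nonlinear Dynamics 114 (2026) 1089.
\item S. Chandrasekhar, {\em An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.
\item C. Hunter, {\em Series solutions for polytropes and the isothermal sphere}, Monthly Notices of the Royal Astronomical Society 328 (2001) 839--847.
\item M. Grossi, A. Salda\~na, H. Tavares, {\em Sharp concentration estimates near criticality for radial sign-changing solutions of Dirichlet and Neumann problems}, arXiv:1806.09437.
\item M. Kuczma, B. Choczewski, R. Ger, {\em Iterative Functional Equations}, Cambridge University Press, 1990.
\item V.I. Arnold, {\em Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988, Chapter 5.
\item A. Mauroy, I. Mezi\'c, J. Moehlis, {\em Isostables, isochrons, and Koopman spectrum for the action-angle representation of stable fixed point dynamics}, Physica D 261 (2013) 19--30.
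\item Z. Opial, {\em Sur les p\'eriodes des solutions de l'\'equation diff\'erentielle $x''+g(x)=0$}, Annales Polonici Mathematici 10 (1961) 49--72.
\end{enumerate}

\end{document}
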